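\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=80pt]{geometry}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{example}[subsubsection]{Example}
\newtheorem{question}[subsubsection]{Question}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\la}{\lambda}
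\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\coker}{\mathrm{coker}\,}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ch}{\mathrm{ch}\,}
\newcommand{\sh}[1]{\langle #1\rangle}

\begin{document}
\title[Koszul blocks for semisimple super Takiff]{Koszul blocks and invariant theory for the semisimple extension of a Takiff superalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the Koszul blocks in all parabolic BGG categories of the semisimple extension of a Takiff superalgebra, for arbitrary weights and arbitrary gradings. In particular, no integral block of category $\cO$ is Koszul in rank at least two, which answers a question of Kinley. We express the extension groups in all non-principal blocks in terms of the underlying simple Lie algebra, and give a closed formula for those between finite-dimensional simple modules. We also determine exactly when the symmetric group yields all invariant endomorphisms of a tensor power of the natural module, which answers a question of Cheng and Coulembier.
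\end{abstract}

\maketitle

\section*{Introduction}

Let $\fs$ be a finite-dimensional simple Lie algebra and $\wedge(\xi)$ the Grassmann algebra on one generator. Adjoining the derivations of $\wedge(\xi)$ to the Takiff superalgebra $\fs\otimes\wedge(\xi)$ produces a semisimple Lie superalgebra $\fg$, which for $\fs=\mathfrak{sl}(2)$ is the periplectic superalgebra $\mathfrak{pe}(2)$. The aim of this paper is to decide which blocks of $\fg$-modules are Koszul.

Cheng and Coulembier \cite{CC} found the blocks in the category $\cF$ of finite-dimensional modules and in the integral BGG category $\cO$, and proved that the non-principal blocks of $\cF$ are Koszul. They left open whether some other grading makes the principal block Koszul, and ruled this out for $\mathfrak{sl}(2)$. For $\fs=\mathfrak{sl}(2)$, the non-principal blocks of $\cO$ are Koszul as well. This is due to Chen and Coulembier \cite{ChC} for non-integral weights and to Kinley \cite{Ki} for integral weights. Kinley asks in \cite[Question~2]{Ki} whether the same holds for every $\fs$.

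Our main result, Theorem~\ref{ThmKoszul}, settles both questions. Take a parabolic subalgebra $\fp\subset\fs$ and a coset $\Gamma$ of the root lattice $Q$. The corresponding category $\cO^\fp_\Gamma$ of $\fg$-modules is a block if $\fs$ has rank at least two. Let $\Phi_\fp$ be the root system of the Levi factor and $\Phi_\Gamma$ the integral root system. Then
$$\cO^\fp_\Gamma\mbox{ is Koszul}\quad\Longleftrightarrow\quad \Gamma\not=Q,\mbox{ and either }\Phi_\Gamma=\Phi_\fp\mbox{ or }\fs=\mathfrak{sl}(2).$$
The theorem of \cite{CC} is the implication from right to left for $\fp=\fs$. The only case we take from the literature is the one in \cite{Ki}. In the principal block the obstruction is the Killing form. In the other blocks it is a linear combination of paths of length two which equals a non-zero combination of longer paths. We find it by combining a theorem of Bernstein and Gelfand \cite{BG} with the triangularity of fusion operators, familiar from \cite{EV}.

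Every non-principal block is nevertheless Koszul relative to the parabolic category of $\fs$, and this determines its extension groups, see Theorem~\ref{ThmExtO} and Corollary~\ref{CorRel}. For the principal block of $\cF$, the extension groups were expressed in \cite{CC} through kernels and cokernels of certain $\fs$-morphisms, which were not determined. Using results of Kostant and Panyushev, we obtain a closed formula in Theorem~\ref{ThmExtF}. We also identify the Koszul duals of the non-principal blocks of $\cF$.

Finally, let $\fs=\mathfrak{sl}(n)$. By \cite{CC}, the symmetric group $S_r$ spans $\End_\fg((\mC^{n|n})^{\otimes r})$ if $r\le n$ and $n\ge3$, and does not if $r\ge 2n-1$. The range $n<r\le 2n-2$ was posed there as a question. Theorem~\ref{ThmIT} shows that $S_r$ spans throughout this range.

The paper is organised as follows. Section~\ref{SecPrel} fixes notation and recalls what we need about category $\cO$. Section~\ref{SecExt} computes extension groups, Section~\ref{SecKos} classifies the Koszul blocks, and Section~\ref{SecIT} deals with invariant theory. References to \cite{CC} follow the numbering in which its Preliminaries are Section~1.

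\section{Preliminaries}\label{SecPrel}
The ground field is $\mC$.

\subsection{Category $\cO$ for the simple Lie algebra}
Standard facts used without reference can be found in \cite{Hu}.

\subsubsection{}
Fix Cartan, Borel and parabolic subalgebras $\fh\subset\fb\subset\fp\subset\fs$. We have the roots $\Phi\supset\Phi^+$, the root lattice $Q$, and the Weyl group $W$ with dot action $w\cdot\la=w(\la+\rho)-\rho$. The Levi factor of $\fp$ has roots $\Phi_\fp$ and Weyl group $W_\fp$. For $\Gamma\in\fh^\ast/Q$ we set
\begin{align*}
\Phi_\Gamma&=\{\alpha\in\Phi\,|\,\langle\la,\alpha^\vee\rangle\in\mZ\mbox{ for }\la\in\Gamma\},\\
\Gamma^+&=\{\la\in\Gamma\,|\,\langle\la+\rho,\alpha^\vee\rangle>0\mbox{ for }\alpha\in\Phi_\Gamma\cap\Phi^+\}.
\end{align*}
Let $W_\Gamma$ be the Weyl group of $\Phi_\Gamma$. Two weights in $\Gamma$ have the same central character if and only if they lie in one dot orbit of $W_\Gamma$. We write $\pr_\la$ for the projection onto the generalised central character of $\la$.

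Let $\cC=\cC^\fp_\Gamma$ be the category of $\fs$-modules in the parabolic category $\cO$ of $\fp$ whose weights lie in $\Gamma$. It is non-zero precisely when $\Phi_\fp\subset\Phi_\Gamma$, which we always assume. We write $M_\la$, $M_\la^\fp$ and $L_\la$ for the Verma, parabolic Verma and simple modules.

\subsubsection{}\label{SecDom}
Take $\la\in\Gamma^+$. Then $M_\la$ is the projective cover of $L_\la$ in category $\cO$, and $M^\fp_\la$ is its projective cover in $\cC$. For
$$(K,W')\;\in\;\{(M_\la,\{1\}),\ (M^\fp_\la,W_\fp),\ (L_\la,W_\Gamma)\}$$
we have $\ch K=\sum_{w\in W'}\mathrm{sgn}(w)\,\ch M_{w\cdot\la}$, see \cite[Theorem~1]{KW} for the last case. Hence, for $\kappa\in\Gamma^+$ and a finite-dimensional module $V$ with weights in $Q$,
\begin{equation}\label{eqMult}
\dim\Hom_\fs(M_\kappa,V\otimes K)\;=\;[V\otimes K:L_\kappa]\;=\;\sum_{w\in W'}\mathrm{sgn}(w)\dim V_{w\cdot\kappa-\la}.
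\end{equation}
The character formula also shows that the composition factors of $V\otimes L_\la$ have highest weights in $\Gamma^+$. Distinct elements of $\Gamma^+$ have distinct central characters, so $V\otimes L_\la$ is semisimple.

A projective functor is a direct summand of a functor $V\otimes-$ with $\dim V<\infty$.

\begin{theorem}[{\cite[Theorem~3.5]{BG}}]\label{ThmBG}
Let $F,G$ be projective functors, restricted to the modules with the central character of $M_\la$. Evaluation $\Hom(F,G)\to\Hom_\fs(FM_\la,GM_\la)$ is injective. It is bijective if $\la$ is dominant, meaning that $\langle\la+\rho,\alpha^\vee\rangle\notin\mZ_{<0}$ for all $\alpha\in\Phi^+$.
\end{theorem}

\subsection{The module categories}

\subsubsection{}
We consider $\fg=(\fs\otimes\wedge(\xi))\rtimes(\mC\partial_\xi+\mC\xi\partial_\xi)$, with
$$\fg_{-1}=\fs\otimes\xi,\qquad\fg_0=\fs\oplus\mC\xi\partial_\xi,\qquad\fg_1=\mC\partial_\xi.$$
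As in \cite[\S3.1]{CC}, it suffices to treat modules on which $\xi\partial_\xi$ acts semisimply with integer eigenvalues, called degrees, and whose parity is the degree modulo $2$. Such a module is a graded $\fs$-module $M=\bigoplus_kM^k$ with an equivariant family of anticommuting operators $\iota_X=X\otimes\xi$ of degree $1$, and an $\fs$-linear differential $\partial=\partial_\xi$ of degree $-1$, such that $\partial\iota_X+\iota_X\partial=X$.

Let $\cO=\cO^\fp_\Gamma$ be the category of those $M$ for which all $M^k$ are in $\cC$ and almost all are zero. It has enough projectives and its objects have finite length. We call $\cO^\fp_Q$ principal, and write $\cF_\Gamma=\cO^\fs_\Gamma$. The functor $\sh{k}$ raises all degrees by $k$. The restricted dual, twisted by the Chevalley involution of $\fs$, is a duality $M\mapsto M^\vee$ on $\cO$ which negates degrees.

We place $K\in\cC$ in degree zero and define
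$$\Delta(K)=\mathrm{ind}_{\fg_{\ge0}}^\fg K=\wedge\fs\otimes K,\qquad\nabla(K)=\mathrm{coind}^\fg_{\fg_{\le0}}K=K\oplus K\xi.$$
In $\nabla(K)$ we have $\iota_Xv=(Xv)\xi$ and $\partial(v\xi)=v$. Set $L(\la)=\nabla(L_\la)$ for $\la\not=0$, and $L(0)=\mC$. Thus $L(\la)\sh k$ is the module $L(\la-k\delta)$ of \cite{CC}.

The next lemma extends \cite[\S3.2]{CC} and \cite[\S3]{Ki}, with the same proof.

\begin{lemma}\label{LemProj}
\begin{enumerate}
\item The simple objects of $\cO$ are the $L(\la)\sh k$ with $L_\la\in\cC$ and $k\in\mZ$. For $\la\not=0$ we have $L(\la)^\vee\cong L(\la)\sh{-1}$.
\item Assume $\Gamma\not=Q$, and let $P_\la$ be the projective cover of $L_\la$ in $\cC$. Then $P(\la):=\Delta(P_\la)$ is the projective cover of $L(\la)$, and for $K\in\cC$ we have
\begin{equation}\label{eqCartan}
\dim\Hom_\fg(P(\la)\sh k,\Delta(K))\;=\;\sum_{j=0}^k(-1)^{k-j}[\wedge^j\fs\otimes K:L_\la].
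\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
If $\la\not=0$, then $\fs L_\la=L_\la$, so $\nabla(L_\la)$ is simple. A simple module $M$ with lowest degree $k$ embeds in $\nabla(L_\la)\sh k$, for $L_\la$ a quotient of $M^k$. Part (1) follows.

If $\Gamma\not=Q$, then $\partial$ is acyclic on all simple modules, hence on all modules. Therefore
$$\Hom_\fg(\Delta(P_\la)\sh k,M)\;=\;\Hom_\fs(P_\la,M^k\cap\ker\partial)$$
is exact in $M$. Taking $M$ simple, and then $M=\Delta(K)$, gives part (2).
\end{proof}

\begin{remark}
The category $\cO^\fp_\Gamma$ is a single block if $\mathrm{rank}\,\fs\ge2$, by the argument of \cite[\S3.3]{CC}. Indeed, $\Delta(L_\la)$ is a highest weight module, so it is indecomposable. Its highest $\fs$-weight is $\la+2\rho$, so a shift of $L(\la+2\rho)$ is a composition factor. Hence every block contains some $L(\la)\sh k$ with $\la\in\Gamma^+$ far from all walls. For such $\la$ and every $\gamma\in\Phi\cup\{0\}$ we have $[\fs\otimes L_\la:L_{\la+\gamma}]>\delta_{\gamma,0}$, so $L(\la+\gamma)\sh1$ occurs in $\Delta(L_\la)$. This links all these simple modules. In rank one, $\cO^\fp_Q$ is a block by \cite[Proposition~3.3.7]{CC}.
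\end{remark}

\subsection{Koszul categories}\label{SecDefK}
Let $\cP$ be a skeleton of the category of indecomposable projective objects in $\cO$. A positive grading on $\cP$ is an $\mathbb N$-grading of its morphism spaces, compatible with composition, whose degree zero part is spanned by the identity morphisms. We call $\cO$ Koszul if, for \emph{some} positive grading, every simple module has a linear projective resolution.

If $\cO$ is Koszul, then $\cP$ is generated in degree one and the Yoneda algebra of the simple modules is generated by $\Ext^0$ and $\Ext^1$, see \cite[\S2]{BGS} and \cite{MOS}. For any positive grading generated in degree one, and projective covers $P,P'$ of simple modules $L,L'$, we have
\begin{equation}\label{eqArrows}
\dim\cP(P',P)_1\;=\;\dim\Ext^1_\cO(L,L').
\end{equation}

\section{Higher extensions}\label{SecExt}

\subsection{Reduction to the simple Lie algebra}
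For $M\in\cO$ and $k\in\mZ$, let $C^k(M)$ be the complex in $\cC$ with $S^j\fs\otimes M^{k-j}$ in homological degree $j$, and with boundary
$$X_1\cdots X_j\otimes v\;\mapsto\;\sum_{i}X_1\cdots\widehat{X_i}\cdots X_j\otimes\iota_{X_i}v.$$
Negative symmetric powers and negative extension groups are zero.

\begin{prop}\label{PropHyper}
For $M\in\cO$ and $N\in\cC$ we have
$$\Ext^i_\cO(M,\nabla(N)\sh k)\;\cong\;\Hom_{D^b(\cC)}(C^k(M),N[i]).$$
\end{prop}
\begin{proof}
Let $\cO'$ be the analogue of $\cO$ for $\fg_{\le0}$. Restriction and coinduction are exact, so the left-hand side is $\Ext^i_{\cO'}(M,N\sh k)$. The exact functor $\cC\to\cO'$, $N\mapsto N\sh k$, has left adjoint $M\mapsto(M/\fg_{-1}M)^k$. Modules induced from $\fg_0$ are acyclic for this adjoint, and the Koszul complex $\wedge\fs\otimes S^\bullet\fs\otimes M$ resolves $M$ by such modules. So the derived adjoint sends $M$ to $C^k(M)$.
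\end{proof}

\subsubsection{}\label{SecD}
The complex $C^k(\mC)$ has only one term, whence, for $\Gamma=Q$,
\begin{equation}\label{eqTriv}
\Ext^i_\cO(\mC,\nabla(N)\sh k)\;\cong\;\Ext^{i-k}_\cC(S^k\fs,N).
\end{equation}
The complex $C^k(\nabla(K))$ has two terms, in homological degrees $k$ and $k-1$. Its boundary is the morphism
$$D^k[K]:\;S^k\fs\otimes K\to S^{k-1}\fs\otimes K,\qquad X_1\cdots X_k\otimes v\mapsto\sum_iX_1\cdots\widehat{X_i}\cdots X_k\otimes X_iv,$$
considered in \cite[\S2.3]{CC} for finite-dimensional $K$.

\subsection{Non-principal blocks}
Here we assume $\Gamma\not=Q$ and set $T^k(K)=\ker D^k[K]$.

\begin{theorem}\label{ThmExtO}
For $K,N\in\cC$ we have $\Ext^i_\cO(\nabla(K),\nabla(N)\sh k)\cong\Ext^{i-k}_\cC(T^k(K),N)$. For simple modules,
$$\dim\Ext^i_\cO(L(\la),L(\mu)\sh k)=\dim\Ext^{i-k}_\cC(S^k\fs\otimes L_\la,L_\mu)-\dim\Ext^{i-k}_\cC(S^{k-1}\fs\otimes L_\la,L_\mu).$$
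\end{theorem}
\begin{proof}
By Proposition~\ref{PropHyper}, it suffices to show that $D^k[K]$ is surjective, and split if $K$ is simple.

For surjectivity we follow \cite[Lemma~2.3.1]{CC}. Let $K$ be any weight module with weights in $\Gamma$. Write $\fs=\fh\oplus\mathfrak m$, with $\mathfrak m$ the sum of the root spaces, and grade $S\fs=S\fh\otimes S\mathfrak m$ by the degree in $\fh$. Then $D^k=D'+D''$, where $D'$ lowers this degree by one and $D''$ preserves it. On $S\fs\otimes K_\eta$, the map $D'$ is the derivative in the direction $\eta$, which is surjective since $\eta\not=0$. So, modulo the image of $D^k$, an element of degree $j$ is congruent to one of degree $j+1$. As the degree is at most $k-1$, the map $D^k[K]$ is surjective.

Now choose a dominant $\la'\in W_\Gamma\cdot\la$. The module $S^{k-1}\fs\otimes M_{\la'}$ is projective in category $\cO$ of $\fs$, so $D^k[M_{\la'}]$ has a section. By Theorem~\ref{ThmBG}, this extends to a natural section of $D^k$ on all modules with the central character of $M_{\la'}$. In particular $D^k[L_\la]$ splits.
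\end{proof}

\begin{corollary}\label{CorRel}
If $K\in\cC$ is projective, then $\nabla(K)$ has a minimal projective resolution whose $i$-th term is $\Delta(T^i(K))\sh i$.
\end{corollary}
\begin{proof}
The module $T^k(K)$ is the kernel of an epimorphism between projective modules, so it is projective. Hence $\Ext^i_\cO(\nabla(K),L(\mu)\sh k)$ is $\Hom_\fs(T^i(K),L_\mu)$ if $i=k$, and is zero otherwise. Now apply Lemma~\ref{LemProj}(2).
\end{proof}

\subsection{Finite-dimensional modules}
Here $\fp=\fs$ and $\Gamma$ is any integral coset.

\subsubsection{}
We recall some results of Kostant \cite{Ko}. Let $d_1,\ldots,d_l$ be the degrees of the basic invariants of $\fs$, and let $V=L_\la$ be finite-dimensional with $z=\dim V_0$. The equivariant polynomial maps $\fs\to V^\ast$ form a free module over the invariants, with a homogeneous basis $F_1,\ldots,F_z$. The values of the $F_j$ at any regular element are linearly independent, and the non-regular elements have codimension three.

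The degrees $e_j$ of the $F_j$ are the generalised exponents of $V$. Their generating polynomial $g_\la(x)=\sum_jx^{e_j}$ is given explicitly in \cite{He}, and it satisfies
\begin{equation}\label{eqKo}
\sum_k[S^k\fs:L_\la]\,x^k\;=\;\frac{g_\la(x)}{\prod_j(1-x^{d_j})}.
\end{equation}

The extension groups involving a trivial module are expressed in \cite[Theorem~4.1.1]{CC} through the multiplicities \eqref{eqKo}. The next theorem gives all the others.

\begin{theorem}\label{ThmExtF}
Let $\la,\mu\in\Gamma^+$ be non-zero. With $x=qt$, we have
\begin{multline*}
\sum_{i,k}\dim\Ext^i_{\cF_\Gamma}(L(\la),L(\mu)\sh k)\,t^iq^k\\
=\;\frac{(1-x)\sum_\kappa[L_\kappa\otimes L_\la:L_\mu]\,g_\kappa(x)\;+\;(x+q)\,g_\la(x)g_\mu(x)}{\prod_j(1-x^{d_j})},
\end{multline*}
where $\kappa$ runs over the dominant integral weights.
\end{theorem}

The proof rests on the following lemma. The freeness statement behind it is due to Panyushev \cite[Theorem~8.6]{Pa}; we include the argument.

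\begin{lemma}\label{LemCoker}
As $\fs$-modules, $\coker D^k[V]\cong\bigoplus_{j=1}^zS^{k-1-e_j}\fs$.
\end{lemma}
\begin{proof}
We have $D^k(X^k\otimes v)=kX^{k-1}\otimes Xv$. So the dual of the cokernel is the space of polynomial maps $F:\fs\to V^\ast$, homogeneous of degree $k-1$, with $X\cdot F(X)=0$ for all $X$. Each $F_j$ satisfies this equation, by equivariance.

A generic $X$ has a kernel of dimension $z$ on $V^\ast$. Hence any solution satisfies $F\wedge F_1\wedge\cdots\wedge F_z=0$, and so $F=\sum_jc_jF_j$ for unique regular functions $c_j$ on the set of regular elements. The complement has codimension three, so the $c_j$ are polynomials. The lemma follows since the $F_j$ are equivariant and $\fs\cong\fs^\ast$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmExtF}]
The category $\cC$ is semisimple. By Proposition~\ref{PropHyper}, the extension group has dimension $[\ker D^k[L_\la]:L_\mu]$ if $i=k$, has dimension $[\coker D^k[L_\la]:L_\mu]$ if $i=k-1$, and vanishes otherwise. Set
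$$s(x)=\sum_k[S^k\fs\otimes L_\la:L_\mu]x^k,\qquad c(x)=\sum_k[\coker D^k[L_\la]:L_\mu]x^k.$$
The series in the theorem is then $(1-x)s(x)+c(x)+t^{-1}c(x)$. By \eqref{eqKo} and Lemma~\ref{LemCoker}, multiplying $s(x)$ and $c(x)$ by $\prod_j(1-x^{d_j})$ gives $\sum_\kappa[L_\kappa\otimes L_\la:L_\mu]g_\kappa(x)$ and $xg_\la(x)g_\mu(x)$, respectively.
\end{proof}

\section{Koszulity}\label{SecKos}

\subsection{The classification}

\begin{theorem}\label{ThmKoszul}
The category $\cO^\fp_\Gamma$ is Koszul if and only if $\Gamma\not=Q$ and either $\Phi_\Gamma=\Phi_\fp$ or $\fs=\mathfrak{sl}(2)$. More precisely:
\begin{enumerate}
\item If $\Gamma\not=Q$ and $\Phi_\Gamma=\Phi_\fp$, it is Koszul for the grading given by $\xi\partial_\xi$.
\item If $\Gamma=Q$, its Yoneda algebra is not generated by $\Ext^0$ and $\Ext^1$.
\item If $\Gamma\not=Q$, $\Phi_\Gamma\not=\Phi_\fp$ and $\mathrm{rank}\,\fs\ge2$, then $\cP$ has no positive grading generated in degree one.
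\end{enumerate}
\end{theorem}

Exactly one case is not covered by (1)--(3), namely $\fs=\mathfrak{sl}(2)$ with $\fp=\fb$ and $\Gamma$ the set of odd weights. That category is the sum of two equivalent blocks, which are Koszul by the main theorem of \cite{Ki}. By Section~\ref{SecDefK}, it therefore suffices to prove (1)--(3).

\begin{proof}[Proof of Theorem~\ref{ThmKoszul}(1)]
The simple objects of $\cC$ are the $L_\la$ with $\la\in\Gamma^+$, and $L_\la=M_\la^\fp$ by \ref{SecDom}. So $\cC$ is semisimple. Place $\Hom_\fg(P(\mu)\sh k,P(\la)\sh j)$ in degree $k-j$. This grading is positive by \eqref{eqCartan}, and Corollary~\ref{CorRel} provides linear resolutions of the simple modules.
\end{proof}

\subsection{The principal block}

\begin{proof}[Proof of Theorem~\ref{ThmKoszul}(2)]
On an extension of two trivial modules, both $\fs$ and $\fg_{-1}=[\fs,\fg_{-1}]$ act as zero. Hence
\begin{equation}\label{eqExt1}
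\Ext^1_\cO(\mC,\mC\sh k)=0\qquad\mbox{unless $k=-1$}.
\end{equation}
We apply $\Ext^\bullet_\cO(\mC,-)$ to the exact sequences
$$0\to\mC\sh k\to\nabla(\mC)\sh k\to\mC\sh{k+1}\to0$$
and use \eqref{eqTriv} and \eqref{eqExt1}. Taking $k=3$ gives $\Ext^2_\cO(\mC,\mC\sh3)=0$. Taking $k=2$ then shows that $\Ext^2_\cO(\mC,\mC\sh2)$ surjects onto $\Hom_\fs(S^2\fs,\mC)$, which contains the Killing form. So $\Ext^2_\cO(\mC,\mC\sh2)\not=0$.

It remains to show that no simple module $L$ has both $\Ext^1_\cO(\mC,L)$ and $\Ext^1_\cO(L,\mC\sh2)$ non-zero. For one-dimensional $L$ this follows from \eqref{eqExt1}. Let $L=L(\mu)\sh k$ with $\mu\not=0$. By duality, the second group is $\Ext^1_\cO(\mC,L(\mu)\sh{1-k})$. By \eqref{eqTriv}, the two groups are therefore
$$\Ext_\cC^{1-k}(S^k\fs,L_\mu)\qquad\mbox{and}\qquad\Ext^k_\cC(S^{1-k}\fs,L_\mu).$$
If both are non-zero, then $k\in\{0,1\}$, and both $\Hom_\fs(\fs,L_\mu)$ and $\Ext^1_\cC(\mC,L_\mu)$ are non-zero. This contradicts Weyl's complete reducibility theorem.
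\end{proof}

\begin{remark}
The question in \cite[\S4.3.1]{CC} is phrased for finite-dimensional modules over $\fg'=[\fg,\fg]$. The simple $\fg'$-modules are restrictions of simple $\fg$-modules. The relative cochain complexes for $\fg'$ are graded by $\xi\partial_\xi$, so $\Ext^i_{\cF(\fg')}(M,N)=\bigoplus_{k\in2\mZ}\Ext^i_\cF(M,N\sh k)$, compatibly with products. Hence the class found above remains indecomposable, and the principal block of $\cF(\fg')$ has no Koszul graded lift either.
\end{remark}

\subsection{Weights near a wall}\label{SecWall}
Until the end of Section~\ref{SecEnd} we work under the assumptions of Theorem~\ref{ThmKoszul}(3).

\subsubsection{}
Choose a simple root $\alpha$ of $\Phi_\Gamma$ which is not in $\Phi_\fp$, and set $\ell(\kappa)=\langle\kappa+\rho,\alpha^\vee\rangle$. Choose $\beta\in\Phi\setminus\{\alpha\}$ for which $m=\langle\beta,\alpha^\vee\rangle$ is maximal. Since $\mathrm{rank}\,\fs\ge2$, we have $m\in\{1,2,3\}$. Every weight $\gamma$ of $\fs$ satisfies
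$$|\langle\gamma,\alpha^\vee\rangle|\;\le\;m':=\max(2,m)\;=\;\lceil(m+2)/2\rceil.$$

Adding a multiple of $\alpha$ to any element of $\Gamma$, we find $\la\in\Gamma$ with $\ell(\la)\in\{1,2\}$. Set $\nu=\beta$ if $\ell(\la)=1$, and $\nu=\beta-\alpha$ if $\ell(\la)=2$. In both cases $\nu$ is a root, and $\mu:=\la+\nu$ satisfies
\begin{equation}\label{eqMu}
\ell(\mu)\ge1,\qquad\ell(\la)+\ell(\mu)=m+2,\qquad s_\alpha\cdot\mu-\la=s_\alpha\beta-\alpha.
\end{equation}
The weight $s_\alpha\beta-\alpha$ is a sum of two distinct roots, so it is a weight of $\wedge^2\fs$. It is not a weight of $\fs$, since its pairing with $\alpha^\vee$ is $-m-2$.

\subsubsection{}
Fix a translation invariant total order $\succ$ on $Q$ such that $\gamma\succ0$ whenever $\langle\gamma,\alpha^\vee\rangle>0$. Set
$$\Sigma\;=\;\{\gamma\,|\,\gamma\mbox{ and }\nu-\gamma\mbox{ are weights of $\fs$, and }\gamma\succ\nu-\gamma\}.$$
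Since $\nu$ is a root, it is not twice a weight of $\fs$. Therefore
\begin{equation}\label{eqWedge}
(\wedge^2\fs)_{w\nu}\;\cong\;\bigoplus_{\gamma\in\Sigma}\fs_{w(\nu-\gamma)}\otimes\fs_{w\gamma},\qquad\mbox{for all $w\in W$}.
\end{equation}
For $\gamma\in\Sigma$ we have $\ell(\la+\gamma)\ge(\ell(\la)+\ell(\mu))/2$, and hence $\ell(\la+\gamma)\ge m'$.

Take $\omega\in Q$ which is orthogonal to $\alpha$ and positive on the other simple coroots of $\Phi_\Gamma$. Its stabiliser in $W_\Gamma$ is $\{1,s_\alpha\}$. After adding a large multiple of $\omega$ to $\la$ and $\mu$, we may thus assume that every $\kappa\in\{\la,\mu\}\cup(\la+\Sigma)$ lies in $\Gamma^+$ and that
\begin{equation}\label{eqFar}
x\cdot\kappa-\kappa\mbox{ is not a sum of three weights of $\fs$, for }x\in W_\Gamma\setminus\{1,s_\alpha\}.
\end{equation}

We call the pairs $(\la+\gamma,\la)$ and $(\mu,\la+\gamma)$, for $\gamma\in\Sigma$, \emph{steps}. For every step $(\kappa',\kappa)$,
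\begin{equation}\label{eqStep}
x\cdot\kappa'-\kappa\mbox{ is not a weight of $\fs$, for }x\in W_\Gamma\setminus\{1\}.
\end{equation}
For $x\not=s_\alpha$ this follows from \eqref{eqFar}. For $x=s_\alpha$, the pairing with $\alpha^\vee$ is $-\ell(\kappa')-\ell(\kappa)$, which is less than $-m'$.

\subsection{Products of intertwiners}
Set $H(\kappa',\kappa)=\Hom_\fs(M_{\kappa'},\fs\otimes M_\kappa)$. For $f\in H(\kappa',\kappa)$ and $g\in H(\kappa'',\kappa')$, let $f\ast g$ be the composite
$$M_{\kappa''}\xrightarrow{g}\fs\otimes M_{\kappa'}\xrightarrow{1\otimes f}\fs\otimes\fs\otimes M_\kappa\to\wedge^2\fs\otimes M_\kappa.$$
For $w\in W$ this product defines a linear map
$$\pi_w:\;\bigoplus_{\gamma\in\Sigma}H(w\cdot(\la+\gamma),w\cdot\la)\otimes H(w\cdot\mu,w\cdot(\la+\gamma))\;\to\;\Hom_\fs(M_{w\cdot\mu},\wedge^2\fs\otimes M_{w\cdot\la}).$$

\begin{prop}\label{PropInj}
The map $\pi_1$ is injective.
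\end{prop}

We start with a chamber in which the product is triangular. The roots $\gamma\succ0$ form a positive system, so there is a $w\in W$ which maps them onto $-\Phi^+$. Note that $w\alpha$ is negative.

\begin{lemma}\label{LemTri}
For this $w$, the map $\pi_w$ is injective.
\end{lemma}
\begin{proof}
Let $v_\zeta$ be the highest weight vector of $M_\zeta$, and $\fn^-$ the span of the negative root spaces. As in \cite{EV}, the expectation value $\sh f\in V$ of a morphism $f:M_{\zeta'}\to V\otimes M_\zeta$ is defined by
$$f(v_{\zeta'})\;\in\;\sh f\otimes v_\zeta+V\otimes\fn^-M_\zeta.$$

We claim that $f\mapsto\sh f$ is injective on $H(w\cdot\kappa',w\cdot\kappa)$, for every step $(\kappa',\kappa)$. Suppose that $f\not=0$ and $\sh f=0$. Write $f(v_{w\cdot\kappa'})=\sum_ix_i\otimes u_i$, for a weight basis $\{x_i\}$ of $\fs$. A non-zero $u_i$ of maximal weight is a singular vector. Its weight is $w\cdot\kappa-\eta$, where $\eta$ is a non-zero sum of positive roots and is also a sum of two weights of $\fs$. Comparing central characters gives $\kappa-w^{-1}\eta\in W_\Gamma\cdot\kappa$. By \eqref{eqFar}, this weight is $s_\alpha\cdot\kappa$. Hence $\eta=\ell(\kappa)\,w\alpha$, which is impossible as $w\alpha$ is negative. This proves the claim.

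Now let $f\otimes g$ lie in the summand labelled by $\gamma\in\Sigma$. Write
$$g(v_{w\cdot\mu})=\sh g\otimes v_{w\cdot(\la+\gamma)}+\sum_ix_i\otimes y_iv_{w\cdot(\la+\gamma)},$$
with weight vectors $y_i\in\fn^-U(\fn^-)$. Then
$$\sh{f\ast g}\;=\;\sh g\wedge\sh f+\sum_ix_i\wedge y_i\sh f.$$
The first term lies in the summand of \eqref{eqWedge} labelled by $\gamma$. A non-zero term $x_i\wedge y_i\sh f$ lies in $\fs_{w(\nu-\gamma')}\wedge\fs_{w\gamma'}$ for some $\gamma'\succ\gamma$, and then $\gamma'\in\Sigma$. So $\pi_w$, followed by the expectation value, is block triangular for $\succ$. Its diagonal blocks are injective by the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropInj}]
Consider the projective functor
$$F\;=\;\bigoplus_{\gamma\in\Sigma}\pr_\mu\bigl(\fs\otimes\pr_{\la+\gamma}(\fs\otimes-)\bigr).$$
It is a summand of $\fs\otimes\fs\otimes-$, so there is a natural transformation $\pi:F\to\wedge^2\fs\otimes-$.

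Let $y\in W$ and let $(\kappa',\kappa)$ be a step. The module $\fs\otimes M_{y\cdot\kappa}$ is filtered by the $M_{y\cdot(\kappa+\gamma)}$, for $\gamma$ a weight of $\fs$. By \eqref{eqStep}, only $M_{y\cdot\kappa'}$ has the central character of $\kappa'$. Verma modules have no self-extensions in category $\cO$, so
$$\pr_{\kappa'}(\fs\otimes M_{y\cdot\kappa})\;\cong\;H(y\cdot\kappa',y\cdot\kappa)\otimes M_{y\cdot\kappa'}.$$
Consequently $F(M_{y\cdot\la})$ is a direct sum of copies of $M_{y\cdot\mu}$. Its multiplicity space is the source of $\pi_y$, and $\pi_y$ is the map induced by $\pi$. Thus $\pi_y$ fails to be injective if and only if $F(M_{y\cdot\la})$ has a non-zero endomorphism $e$ with $\pi\circ e=0$.

Suppose that such an $e$ exists for $y=1$. By Theorem~\ref{ThmBG}, it extends to an endomorphism of $F$ on the modules with the central character of $M_\la$, which still satisfies $\pi\circ e=0$. By the same theorem, this endomorphism is non-zero on $F(M_{w\cdot\la})$. This contradicts Lemma~\ref{LemTri}.
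\end{proof}

\subsubsection{}\label{SecPar}
Let $V=\fs$ and $(\kappa',\kappa)$ be a step, or let $V=\wedge^2\fs$ and $(\kappa',\kappa)=(\mu,\la)$. The canonical map
$$\Hom_\fs(M_{\kappa'},V\otimes M_\kappa)\;\to\;\Hom_\fs(M_{\kappa'},V\otimes M^\fp_\kappa)=\Hom_\fs(M^\fp_{\kappa'},V\otimes M^\fp_\kappa)$$
is surjective, since $M_{\kappa'}$ is projective. Both spaces have dimension $\dim V_{\kappa'-\kappa}$, by \eqref{eqMult}, \eqref{eqFar} and the fact that $s_\alpha\notin W_\fp$. These bijections respect the product $\ast$. Hence Proposition~\ref{PropInj} also holds for parabolic Verma modules.

\subsection{An inhomogeneous relation}\label{SecEnd}

\begin{proof}[Proof of Theorem~\ref{ThmKoszul}(3)]
Suppose that $\cP$ has a positive grading generated in degree one. Recall that $P(\kappa)=\Delta(M_\kappa^\fp)$ for $\kappa\in\Gamma^+$. For a step $(\kappa',\kappa)$, we have
$$\dim\Hom_\fg(P(\kappa')\sh1,P(\kappa))\;=\;\dim\fs_{\kappa'-\kappa}-\delta_{\kappa,\kappa'}\;=\;\dim\Ext^1_\cO(L(\kappa),L(\kappa')\sh1).$$
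The first equality follows from \eqref{eqCartan}, \eqref{eqMult} and \eqref{eqStep}. The second follows from Theorem~\ref{ThmExtO}, the semisimplicity of $\fs\otimes L_\kappa$, and again \eqref{eqMult} and \eqref{eqStep}. By \eqref{eqArrows}, this morphism space and all its shifts are concentrated in degree one.

Set $Z=P(\mu)\sh2$, and let $U\subset\cP(Z,P(\la))$ be the span of all composites
$$Z\to P(\la+\gamma)\sh1\to P(\la),\qquad\gamma\in\Sigma.$$
Then $U$ is concentrated in degree two. Restriction to the generating $\fs$-module identifies $\Hom_\fg(P(\kappa')\sh1,P(\kappa))$ with a subspace of $\Hom_\fs(M_{\kappa'}^\fp,\fs\otimes M^\fp_\kappa)$, and it turns composition into the product $\ast$. So, by Proposition~\ref{PropInj} and \ref{SecPar},
$$\dim U\;=\;\sum_{\gamma\in\Sigma}(\dim\fs_\gamma-\delta_{\gamma,0})(\dim\fs_{\nu-\gamma}-\delta_{\gamma,\nu})\;=\;\dim(\wedge^2\fs)_\nu-1.$$
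Here we used \eqref{eqWedge} and the fact that exactly one of $0$ and $\nu$ lies in $\Sigma$.

On the other hand, \eqref{eqCartan}, \eqref{eqMult}, \eqref{eqMu} and \eqref{eqFar} give
\begin{align*}
\dim\Hom_\fg(Z,\Delta(L_\la))&=[\wedge^2\fs\otimes L_\la:L_\mu]-[\fs\otimes L_\la:L_\mu]\\
&=\dim(\wedge^2\fs)_\nu-\dim(\wedge^2\fs)_{s_\alpha\beta-\alpha}-1\;<\;\dim U.
\end{align*}
Hence some non-zero $u\in U$ has its image in the kernel $\Delta(\mathrm{rad}\,M^\fp_\la)$ of $P(\la)\to\Delta(L_\la)$.

The projective cover of $\mathrm{rad}\,M_\la^\fp$ in $\cC$ is a sum of modules $P_\zeta$ with $\zeta\not=\la$. Since $\Delta$ is exact and $Z$ is projective, $u$ is a sum of composites
$$Z\to P(\zeta)\to P(\la),\qquad\zeta\not=\la.$$
The second morphism has no component of degree zero. The first has none of degree zero or one, because $\Ext^1_\cO(L(\zeta),L(\mu)\sh2)=0$ by Theorem~\ref{ThmExtO}. So all components of $u$ have degree at least three. This contradicts $0\not=u\in U$.
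\end{proof}

\begin{example}
Let $\fs=\mathfrak{sl}(3)$, with simple roots $\alpha_1\notin\Phi_\fp$ and $\alpha_2$, and let $\la$ be a large multiple of the second fundamental weight, not in $Q$. We can take $\alpha=\alpha_1$ and $\nu=\alpha_1+\alpha_2$, so that $\Sigma=\{\alpha_1,\nu\}$. The two resulting paths of length two are proportional in $\cF_\Gamma$ but independent in $\cO^\fp_\Gamma$. The combination which vanishes in $\cF_\Gamma$ factors through the projective cover of the infinite-dimensional module $L(s_\alpha\cdot\la)$.
\end{example}

\subsection{The Koszul dual}
Let $\Gamma\not=Q$ be integral. We define a graded category $\cR$ with object set $\Gamma^+$. A morphism $\la\to\mu$ is an equivariant polynomial map $\fs\to\Hom_\mC(L_\la,L_\mu)$, and composition is pointwise. The action maps $\fs\to\End_\mC(L_\la)$ form a central element $\tau$ of degree one. The following answers the search for a Koszul dual in \cite[\S4.3.2]{CC}.

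\begin{prop}
The category with morphism spaces $\bigoplus_k\Ext^k_{\cF_\Gamma}(L(\la),L(\mu)\sh k)$ and the Yoneda product is isomorphic to $\cR/(\tau)$.
\end{prop}
\begin{proof}
Since $\Ext^\bullet_{\wedge\fs}(\mC,\mC)=S(\fs^\ast)$, the category $\cR$ is the Yoneda category of the $L_\la$ as $\fg_{\le0}$-modules, see \cite{GM}. The exact functor $\nabla$ respects Yoneda products. After adjunction, it acts on extension groups by pull-back along $\nabla(L_\la)\to L_\la$. By the proof of Proposition~\ref{PropHyper}, this is the restriction map
$$\Hom_\fs(S^k\fs\otimes L_\la,L_\mu)\to\Hom_\fs(T^k(L_\la),L_\mu).$$
It is surjective. Its kernel consists of the morphisms which factor through $D^k[L_\la]$, and these are the multiples of $\tau$.
\end{proof}

Equivalently, the Koszul dual is a category of graded, locally $\fs$-finite modules over the Takiff Lie algebra $\fs\otimes\mC[t]/(t^2)$. It is cut out by the condition that $\sum_a(X^a\otimes t)X_a$ acts as zero, where $\{X_a\}$ and $\{X^a\}$ are dual bases for the Killing form.

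\section{Invariant theory}\label{SecIT}

\subsection{Tensor powers of the natural module}
Let $\fs=\mathfrak{sl}(E)$ with $\dim E=n\ge2$, and set $V=\nabla(E)=E\oplus E\xi$. Signed permutation of the tensor factors defines
$$\phi_r:\;\mC S_r\to\End_\fg(V^{\otimes r}),\qquad r\ge1.$$
The following theorem answers \cite[Question~3.4.9]{CC}.

\begin{theorem}\label{ThmIT}
The morphism $\phi_r$ is surjective if and only if $r\le2n-2$ and $(n,r)\not=(2,2)$. In that case it is an isomorphism.
\end{theorem}

Failure of surjectivity for $r>2n-2$ and for $n=r=2$ is part of \cite[Theorem~3.4.3]{CC}. In the rest of this section we assume $r\le2n-2$ and prove the converse.

\subsubsection{}\label{SecSchur}
Let $U=U_0\oplus U_1$ be a superspace of dimension $p|q$. By \cite{BR,Se}, the $\mathfrak{gl}(U)$-module $U^{\otimes j}$ is a direct sum of Schur modules $\mS_\la(U)$, for $\la\vdash j$. The non-zero ones, those with $\la_{p+1}\le q$, are simple and pairwise non-isomorphic, and $S_j$ spans the commutant of $\mathfrak{gl}(U)$. In particular $\phi_r$ is injective in our range, with image $\End_{\mathfrak{gl}(V)}(V^{\otimes r})$.

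Grade $U^{\otimes j}$ by the number of odd factors. The character formula in \cite{BR} shows that a non-zero $\mS_\la(U)$ has lowest degree $\sum_{i>p}\la_i$ and highest degree $\sum_i\min(\la_i,q)$. By simplicity and the PBW theorem, its lowest part generates it under $\Hom(U_0,U_1)$, and its highest part is the space of vectors killed by $\Hom(U_0,U_1)$. Consequently:
\begin{itemize}
\item[($\ast$)] A vector in $U^{\otimes j}$ of degree less than $q$ which is killed by $\Hom(U_0,U_1)$ lies in $U_1^{\otimes j}$.
\end{itemize}

\subsection{Invariant subspaces}
For a subspace $F\subset E$ we set $V_F=F\oplus E\xi$. It is stable under $\fg_{-1}$.

\begin{lemma}\label{LemFlag}
Let $f\in\End_\fg(V^{\otimes r})$. If $r=2n-2$, assume that $f$ vanishes on $\wedge^rV$. Then $f$ preserves $V_F^{\otimes r}$ for every $F\subset E$.
\end{lemma}
\begin{proof}
By taking intersections, we may assume that $F$ is a hyperplane. Choose $e\notin F$ and write $V=U\oplus U'$, with $U=\mC e\oplus F\xi$ and $U'=F\oplus\mC e\xi$. The elements of $\Hom(\mC e,F\xi)$, extended by zero on $U'$, are operators $\iota_X$ with $X$ nilpotent. So they belong to $\fg_{-1}$, and they kill $V_F^{\otimes r}$.

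Let $v\in V_F^{\otimes r}$ have degree at most $n-2$. Then these operators also kill $f(v)$. Decompose $V^{\otimes r}$ into summands $U^{\otimes j}\otimes U'^{\otimes(r-j)}$ and apply ($\ast$) with $q=n-1$. We find that $f(v)$ involves no factor $e$, which means $f(v)\in V_F^{\otimes r}$.

Now let $\la\vdash r$ with $\la\not=(1^{2n-2})$. If $\mS_\la(V_F)\not=0$, its lowest degree is $\sum_{i\ge n}\la_i$. This is at most $n-2$, since either $\la_n=0$, or $\la_1+\cdots+\la_{n-1}\ge n-1$ with equality only for $\la=(1^r)$. Every linear map $F\to E$ extends to a traceless endomorphism of $E$. So $\mS_\la(V_F)$ is generated under $\fg_{-1}$ by vectors of degree at most $n-2$, and $f$ maps every copy of it into $V_F^{\otimes r}$. On the only other possible summand of $V_F^{\otimes r}$, the map $f$ is zero.
\end{proof}

\begin{lemma}\label{LemCodim}
Let $j\le n-1$. If $a\in\End_\mC(E^{\otimes j})$ preserves $F^{\otimes j}$ for every $F\subset E$, then $a$ commutes with $GL(E)$.
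\end{lemma}
\begin{proof}
For linearly independent $u_1,\ldots,u_j\in E$ we can write uniquely
$$a(u_1\otimes\cdots\otimes u_j)\;=\;\sum_{i_1,\ldots,i_j}c_{i_1\cdots i_j}(u)\,u_{i_1}\otimes\cdots\otimes u_{i_j}.$$
The coefficients are regular functions on the set of independent tuples. Its complement has codimension $n-j+1\ge2$, so they are polynomials. They are invariant under simultaneous rescaling of the $u_i$, so they are constant.
\end{proof}

\begin{prop}\label{PropIT}
Every $f$ as in Lemma~\ref{LemFlag} commutes with $\mathfrak{gl}(V)$.
\end{prop}
\begin{proof}
Set $G=GL(E)\times GL(E\xi)$ and $\fn=\Hom(E,E\xi)\subset\mathfrak{gl}(V)$. The degree $k$ part of $V^{\otimes r}$ is a sum of copies of $E^{\otimes(r-k)}\otimes(E\xi)^{\otimes k}$. Assume $k\ge r-n+1$. By Lemma~\ref{LemFlag}, we can apply Lemma~\ref{LemCodim} to all matrix coefficients of $f$ with respect to the second tensor factor. So in degree $k$, the map $f$ commutes with $GL(E)\times1$. It also commutes with the diagonal $GL(E)$, and hence with $G$.

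The $G$-module $\fn$ is simple and $f$ commutes with $\fg_{-1}\subset\fn$. Therefore $f$ commutes with $\fn$ on all vectors of degree at least $r-n+1$. Write $\fn=\fg_{-1}\oplus\mC Y$. The commutator $[Y,f]$ anticommutes with $\fg_{-1}$, and also with $Y$ since $Y^2=0$. Its image is thus a graded $\fn$-submodule, concentrated in degrees at most $r-n+1$. A non-zero such submodule contains a non-zero homogeneous vector killed by $\fn$. As $r-n+1<\min(n,r)$, this is excluded by ($\ast$). Hence $f$ commutes with $\fn$.

For $g\in G$, the map $gfg^{-1}-f$ now commutes with $\fn$ and has its image in degrees at most $r-n$. It vanishes for the same reason. So $f$ commutes with $G$, with $\fn$ and with $\partial$, and therefore with $\mathfrak{gl}(V)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmIT}]
By \ref{SecSchur}, we must show that
$$\dim\Hom_\fg(\mS_\la(V),\mS_\mu(V))=\delta_{\la,\mu},\qquad\mbox{for all }\la,\mu\vdash r.$$
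Proposition~\ref{PropIT} gives this for $\la\not=(1^{2n-2})$. Since $V^\vee\cong V\sh{-1}$, and this shift changes parity, we have $\mS_\la(V)^\vee\cong\mS_{\la'}(V)\sh{-r}$ for the transposed partition $\la'$. By duality, the equality therefore also holds for $\mu\not=(2n-2)$.

It remains to consider a $\fg$-morphism $f:\wedge^rV\to S^rV$ with $r=2n-2$. In degree $k$, it is a $GL(E)$-morphism
$$\wedge^{r-k}E\otimes S^kE\;\to\;S^{r-k}E\otimes\wedge^kE.$$
The constituents on the left are hooks with first row of length $k$ or $k+1$. Those on the right are hooks with first row of length $r-k$ or $r-k+1$. As $r$ is even, $f$ can only be non-zero in degree $k=r/2$. So $\partial$ and $\fg_{-1}$ act as zero on the image of $f$, and hence so does $\fs$. If $f\not=0$, then $E^{\otimes r}$ contains an $\fs$-invariant. This means that $n$ divides $2n-2$, so $n=2$.
\end{proof}

\begin{question}
We have not determined the algebra $\End_\fg(V^{\otimes r})$ for $r\ge2n-1$. Is it generated by $S_r$ and the morphism $\wedge^{2n-1}V\to S^{2n-1}V$ of \cite[\S3.4]{CC} when $n\ge3$?
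\end{question}

\end{document}
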